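\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\lh}{\widehat{\lambda}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quadratic and hermitian hypersurfaces]
{Uniform approximation on quadratic and hermitian hypersurfaces over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be real numbers which, together with $1$, are
linearly independent over $\bQ$. By the box principle, the inequalities
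\[
 1\le x_0\le X \et |x_0\xi_j-x_j|\le X^{-\lambda}\quad(1\le j\le n)
\]
can be solved in integers for all large $X$ when $\lambda=1/n$. The
supremum $\lh$ of the numbers $\lambda$ with this property is the
\emph{uniform exponent} of the point. It lies in $[1/n,1]$. When the
point is confined to a subvariety, one asks how large $\lh$ can be, and
which values it takes.

On the parabola, Davenport and Schmidt \cite{DS} proved that
$\lh\le1/\gamma$, where $\gamma$ is the golden ratio. Roy showed that
this bound is attained \cite{Ra}, and extended the result to the other
rational conics \cite{Rc}. Following an upper bound of Kleinbock and
Moshchevitin \cite{KM}, Po\"els and Roy \cite{PRa} treated all real
quadratic hypersurfaces defined over $\bQ$. The largest exponent is $1$
if the Witt index over $\bQ$ is at least two. Otherwise it is $1/\rho$,
where $\rho=\rho_n\in[\gamma,2)$ is the positive root of
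\begin{equation}\label{eq:rho}
 \rho^n=\rho^{n-1}+\dots+\rho+1 .
\end{equation}
Concerning the other values, Bugeaud and Laurent \cite{BL} computed the
exponents attached to Sturmian continued fractions, and Roy \cite{Rb}
proved that the values of $\lh$ on the parabola are dense in
$[1/2,1/\gamma]$.

Both questions make sense when $\bQ$ is replaced by a number field and
$\bR$ by any one of its completions. In that generality, the supremum of
$\lh$ on the parabola was found by Bel \cite{Be}; see also Zelo \cite{Ze}
for $p$-adic points. In this paper, we determine the supremum on every
smooth quadratic hypersurface, over every number field and at every
place, and we do the same for hermitian hypersurfaces. For a hermitian
form which is definite at the remaining archimedean places, we show
moreover that every number of $[1/2,1/\rho]$ is a value of $\lh$. For
anisotropic forms of this kind in three variables, this describes the set
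of values completely.

\section{Notation and statements of the main results}

Let $K$ be a number field, let $a\mapsto\bar a$ be an automorphism of $K$
of order $1$ or $2$, and let $k$ be its fixed field. For each place $v$
of $K$, we denote by $|\ |_v$ the absolute value which extends a standard
one on $\bQ$, we put $d_v=[K_v:\bQ_v]/[K:\bQ]$, and we define the place
$\bar v$ by $|a|_{\bar v}=|\bar a|_v$. We fix a place $w$ with $\bar w=w$.
This is no restriction when $k=K$.

Fix $n\ge2$. On $K_v^{n+1}$ and its exterior powers, $\|\ \|_v$ stands for
the euclidean norm if $v$ is archimedean and for the maximum norm
otherwise. The formula
\[
 \dist_v(x,y)=\frac{\|x\wedge y\|_v}{\|x\|_v\|y\|_v}
\]
defines a metric on $\bP^n(K_v)$, and $x$ differs from a multiple of $y$
by a vector of norm at most $\|x\|_v\dist_v(x,y)$. For non-zero
$x\in K^{n+1}$ and $\xi\in K_w^{n+1}$, we put
\[
 H(x)=\prod_v\|x\|_v^{d_v}
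 \et
 D(x)=D_\xi(x)=H(x)\dist_w(x,\xi)^{d_w}.
\]
The height $H$ is defined likewise on exterior powers. It is at least
$1$, and $H$ and $D$ are invariant under multiplication by $K^\times$. For
linearly independent $x,y\in K^{n+1}$, the triangle inequality gives
\begin{equation}\label{eq:wedge}
 H(x\wedge y)\le H(x)D(y)+H(y)D(x).
\end{equation}

We denote by $\lh(\xi)$ (resp.\ $\lambda(\xi)$) the supremum of all
$\lambda$ for which the conditions $H(x)\le X$ and $D(x)\le X^{-\lambda}$
have a non-zero solution $x\in K^{n+1}$ for each large $X$ (resp.\ for
arbitrarily large $X$). Po\"els and Roy \cite{PRb} proved that the set of
pairs $(\lh(\xi),\lambda(\xi))$, where $\xi$ runs through the points with
$K$-linearly independent coordinates, does not depend on $K$ and $w$. So
these points satisfy $1/n\le\lh(\xi)\le1$, as well as the inequality
\begin{equation}\label{eq:MM}
 \lh(\xi)+\frac{\lh(\xi)^2}{\lambda(\xi)}+\dots+
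 \frac{\lh(\xi)^n}{\lambda(\xi)^{n-1}}\le1,
\end{equation}
due to Marnat and Moshchevitin \cite{MM} in the classical setting.

Let $b(x,y)$ be a non-degenerate form on $K^{n+1}$ which is linear in $x$
and satisfies $b(y,x)=\overline{b(x,y)}$. Put $h(x)=b(x,x)$. We say that
$h$ is \emph{quadratic} if $k=K$ and \emph{hermitian} otherwise. It
extends by continuity to $K_w^{n+1}$. A \emph{zero} of $h$ is a non-zero
vector at which it vanishes. \emph{We assume throughout that $h$ has a
zero in $K_w^{n+1}$}, and we denote by $Z$ the set of those zeros whose
coordinates are linearly independent over $K$. The \emph{Witt index} of
$h$ is the largest dimension of a subspace of $K^{n+1}$ on which $b$
vanishes identically. If it is $0$, the form is \emph{anisotropic}.

The first two results cover all cases.

\begin{theorem}\label{thmA}
If $h$ is quadratic of Witt index at least $2$, or hermitian of Witt index
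at least $1$, then $\lh(\xi)=1$ for some $\xi\in Z$.
\end{theorem}

\begin{theorem}\label{thmB}
If $h$ is quadratic of Witt index at most $1$, or hermitian and
anisotropic, then $\sup\{\lh(\xi)\,;\,\xi\in Z\}=1/\rho$.
\end{theorem}

For $K=\bQ$ and $w=\infty$, these are results of \cite{PRa}. Say that $h$
is \emph{definite} at a place $v$ if $|h(x)|_v\gg\|x\|_v^2$ on $K^{n+1}$.
Our last result, proved in \S\ref{sec:C}, deals with the individual
values.

\begin{theorem}\label{thmC}
Suppose that $h$ is definite at each archimedean place other than $w$.
Then $\lh$ takes the value $1/\rho$ on $Z$. If moreover $h$ is hermitian,
then $\lh$ takes on $Z$ every value of the interval $[1/2,1/\rho]$.
\end{theorem}

\begin{corollary}
If $n=2$ and if $h$ is hermitian, anisotropic, and definite at each
archimedean place other than $w$, then $\lh(Z)=[1/2,1/\gamma]$.
\end{corollary}

For example, the corollary applies to the sphere
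$|z_1|^2+|z_2|^2=\sqrt2$ of $\bC^2$ with $K=\bQ(e^{\pi i/4})$. For the same
field, the sphere $|z_1|^2+|z_2|^2=1$ carries points of exponent $1$.

\section{Proof of Theorem \ref{thmA}}

We use Khintchine's method for constructing singular points \cite{Kh}.
Note first that, if a non-degenerate form has a zero $x$, then its zeros
span the whole space. Indeed, for each $y$ with $b(x,y)\neq0$, the vector
$y-h(y)(2b(x,y))^{-1}x$ is a zero.

Let $x\in K^{n+1}$ be a zero of $h$. Call a \emph{partner} of $x$ any zero
$y\in K^{n+1}\setminus Kx$, subject to the condition $b(x,y)=0$ when $h$
is quadratic. Together with $x$, the partners of $x$ span $K^{n+1}$ in the
hermitian case. They span $x^\perp$ in the quadratic case, because the
form induced on $x^\perp/Kx$ is non-degenerate and has a zero.

Given a partner $y$, choose $a\in K^\times$ with
$ab(x,y)+\overline{ab(x,y)}=0$. Since $w$ is the only place of $K$ above
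its restriction to $k$, strong approximation provides $t\in k$ with
$|t|_w>1$ and $|t|_v\le1$ for all $v\neq w$. For each $m\ge1$, the vector
$x'=t^max+y$ is a zero of $h$, and
\[
 H(x')\ll|t|_w^{md_w} \et 0<\dist_w(x,x')\ll|t|_w^{-m},
\]
with constants independent of $m$. Taking $m$ large at each step, we get
a sequence of zeros $(x_i)_{i\ge1}$ of increasing heights such that the
distances $\delta_i=\dist_w(x_i,x_{i+1})$ satisfy
\[
 H(x_i)\delta_i^{d_w}\le H(x_{i+1})^{-1+1/i}
\]
and decrease as fast as we please. It converges in $\bP^n(K_w)$ to the
class of a zero $\xi$ with $\dist_w(x_i,\xi)\le2\delta_i$. Thus
$\lh(\xi)\ge1$.

Let $W$ be a hyperplane of $K^{n+1}$ containing $x_i$. If
$W\neq x_i^\perp$, then $x_i$ has a partner outside $W$, and we can arrange
that $x_{i+1}\notin W$. If $W=x_i^\perp$, then $W\neq x_{i+1}^\perp$, and one
more step suffices. Once the sequence has left $W$, its limit avoids
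$W\otimes K_w$, provided that the subsequent distances are small enough.
Treating the countably many hyperplanes in turn, we obtain $\xi\in Z$.
\qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

We begin with the upper bound. The argument adapts those of \cite{KM} and
\cite{PRa}.

\begin{proposition}\label{prop:upper}
Under the hypotheses of Theorem \ref{thmB}, we have $\lh(\xi)\le1/\rho$
for each $\xi\in Z$.
\end{proposition}

\begin{proof}
As $\rho<2$, we may assume that $1/2<\lambda<\lh(\xi)$ for some $\lambda$.
By \eqref{eq:rho} and \eqref{eq:MM}, it is enough to show that
$\lambda(\xi)\le1$. Since $h(\xi)=0$, each non-zero $x\in K^{n+1}$
satisfies
\begin{equation}\label{eq:hw}
 |h(x)|_w\ll\|x\|_w^2\dist_w(x,\xi).
\end{equation}
At the other places we have $|h(x)|_v\le c_v\|x\|_v\|x\|_{\bar v}$, with
$c_v=1$ for almost all $v$. If $h(x)\neq0$, the product formula thus gives
$D(x)\gg H(x)^{-1}$. This settles the anisotropic case.

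Suppose now that $h$ is quadratic of Witt index $1$, and that $x$ is a
zero of large height with $D(x)\le H(x)^{-1}$. There exists $y$ with
$H(y)\le H(x)/2$ and $D(y)\ll H(x)^{-\lambda}$. It is not proportional to
$x$, and \eqref{eq:wedge} gives $H(x\wedge y)\ll H(x)^{1-\lambda}$. The
vector $z=h(y)x-2b(x,y)y$ is non-zero, because $b$ does not vanish
identically on $Kx+Ky$. If $B$ is the matrix of $b$ and
$M=xy^{\mathsf T}-yx^{\mathsf T}$, then
\[
 xz^{\mathsf T}+zx^{\mathsf T}=-2MBM .
\]
The left side is the matrix of a product of two linear forms, so its
height is $\gg H(x)H(z)$. The right side has height $\ll H(x\wedge y)^2$.
Hence $H(x)\ll H(x)^{2-2\lambda}$, which bounds $H(x)$.
\end{proof}

For the lower bound we describe a construction which applies to any $h$,
in the generality needed in \S\ref{sec:C}. Let $T$ be either $\{w\}$, or
$\{w,\gp,\bar\gp\}$ for a finite place $\gp\neq\bar\gp$. Let $R$ be the
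ring of elements of $K$ which are integral at the finite places outside
$T$. Multiplying $h$ by an element of $k^\times$, we may assume that
$h(e)=1$ for some $e\in K^{n+1}$.

\begin{lemma}\label{lem:start}
There is a finitely generated $R$-module $\Lambda\subset K^{n+1}$ with
$b(\Lambda,\Lambda)\subseteq R$ and the following property. For any
sufficiently large real numbers $A_v=A_{\bar v}$ $(v\in T)$, there is a
basis $x_0,\dots,x_n$ of $K^{n+1}$ in $\Lambda$ such that $h(x_i)=1$ for
each $i$, such that
\begin{equation}\label{eq:start}
 \|x_i\|_v\asymp A_v^{i}
 \et
 |b(x_i,x_j)|_v\asymp A_v^{i-j}
 \quad(v\in T,\ 0\le j\le i\le n),
\end{equation}
and such that $\|x_i\|_v\ll1$ at the archimedean places $v\notin T$. The
implied constants do not depend on the numbers $A_v$.
\end{lemma}

\begin{proof}
Let $T_0$ be the set of places of $k$ below $T$. For each $v\in T_0$, the
form $h$ takes the value $-1$ on $e^\perp\otimes_kk_v$. Below $w$, this
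holds because $h$ has a zero outside $e^\perp\otimes K_w$, hence one of the
form $e+f$ with $f$ orthogonal to $e$. Below $\gp$, it holds because every
element of $k_v$ is a norm from $K\otimes_kk_v$.

Take also orthogonal vectors $f',f''\in e^\perp$ with $h(f')h(f'')\neq0$,
and a finite place $v_0\notin T_0$ of $k$, unramified in $K$, at which
$-h(f')/h(f'')$ is a square. The polynomial $h(f')+h(f'')t^2$ has a simple
root in $k_{v_0}$, so $h$ takes a value of odd valuation on
$e^\perp\otimes_kk_{v_0}$. By weak approximation, $e^\perp$ therefore has a
basis $f_1,\dots,f_n$ over $K$ such that each $\delta_j=-h(f_j)$ is a square
in $k_v$ for all $v\in T_0$, but not a square in $K$. After multiplying
the $f_j$ by an integer, the module $\Lambda=Re+Rf_1+\dots+Rf_n$ satisfies
$b(\Lambda,\Lambda)\subseteq R$.

Let $\delta$ be one of the $\delta_j$ and put $L=k(\sqrt\delta)$. Each
$v\in T_0$ splits into two places $v',v''$ of $L$. Let $S$ consist of these
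places and of the archimedean ones, and let $m$ be the order of the unit
group of the ring of $S$-integers modulo $2\delta$. By Dirichlet's theorem,
there is an $S$-unit $\eta$ with $|\eta|_{v'}^{4m}\asymp A_v$ and
$|\eta|_{v''}^{4m}\asymp A_v^{-1}$ for $v\in T_0$, whose other absolute
values are $\asymp1$. If $\eta^*$ is its conjugate over $k$, then
$\epsilon=(\eta/\eta^*)^m$ is congruent to $1$ modulo $2\delta$. Hence
\begin{equation}\label{eq:pell}
 \epsilon=s+t\sqrt\delta,\qquad s,t\in R\cap k,\qquad s^2-\delta t^2=1 .
\end{equation}
Moreover $|\epsilon|_{v'}^2\asymp A_v$, and $s$ and $t$ are bounded at the
archimedean places outside $T_0$.

For $j=2,\dots,n$, fix once and for all a solution $(s_j,t_j)$ of
\eqref{eq:pell} with $\delta=\delta_j$ and $s_jt_j\neq0$, and put
$e_j=s_je+t_jf_j$. Put also $e_0=e_1=e$. Then take $\delta=\delta_1$ and
the solution \eqref{eq:pell} attached to the given $A_v$. For $y\in\Lambda$
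with $h(y)=1$, the map $\sigma_y(x)=2b(x,y)y-x$ is an isometry preserving
$\Lambda$. We set
\[
 g=\sigma_{se+tf_1}\circ\sigma_e \et x_j=g^j(e_j)\quad(0\le j\le n).
\]
The vectors $x_0,x_1$ span the plane $Ke+Kf_1$, and $x_j$ is congruent to
$t_jf_j$ modulo this plane for $j\ge2$. So we have a basis in $\Lambda$,
with $h(x_j)=1$, which is bounded at the archimedean places outside $T$.

To check \eqref{eq:start}, extend the involution to $K(\sqrt\delta)$ so
that it fixes $\sqrt\delta$, and extend each $v\in T$ so that it lies above
the corresponding $v'$. The vectors $z_\pm=e\pm f_1/\sqrt\delta$ satisfy
$h(z_\pm)=0$, $b(z_+,z_-)=2$ and $g(z_\pm)=\epsilon^{\pm2}z_\pm$. Write
$e_j=p_jz_++q_jz_-+r_j$ with $r_j$ orthogonal to $z_+$ and $z_-$. Then
$g(r_j)=r_j$. We have $p_jq_j\neq0$, since
$b(e_j,z_\pm)=b(e_j,e)\pm b(e_j,f_1)/\sqrt\delta$ with $b(e_j,e)\neq0$ and
$\sqrt\delta\notin K$. The estimates now follow from
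\begin{gather*}
 x_i=p_i\epsilon^{2i}z_++q_i\epsilon^{-2i}z_-+r_i,\\
 b(x_i,x_j)=2p_i\bar q_j\epsilon^{2(i-j)}
   +2q_i\bar p_j\epsilon^{2(j-i)}+b(r_i,r_j).\qedhere
\end{gather*}
\end{proof}

Fix a finite set $U$ of elements $u\in R$ with $u\bar u=1$ and $u\neq-1$.
Starting from such a basis and choosing $u_i\in U$ at each step, define
\begin{equation}\label{eq:rec}
 \beta_i=b(x_{i-n},x_i),\quad a_i=(1+u_i)\beta_i,\quad
 x_{i+1}=a_ix_i-x_{i-n}\quad(i\ge n).
\end{equation}
For a quadratic form, $u_i$ must be $1$, and this is the recurrence of
\cite{PRa}, which generalizes the Fibonacci recurrence of \cite{Ra}. In
all cases, $x_i\in\Lambda$ and $h(x_i)=1$ for each $i$, since by induction
\[
 h(x_{i+1})=(a_i-\beta_i)(\bar a_i-\bar\beta_i)-\beta_i\bar\beta_i+1=1 .
\]
The determinant of $n+1$ consecutive terms is non-zero and constant up to
sign. We also have
\begin{equation}\label{eq:next}
 b(x_{i+1},x_i)=u_i\beta_i\quad(i\ge n).
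\end{equation}

\begin{lemma}\label{lem:growth}
Suppose that $A=\min_{v\in T}A_v$ is large enough in terms of $U$. Then,
for any choice of the $u_i$ and for each $v\in T$, the following holds.
\begin{itemize}
\item[(i)] For $i\ge n$ and $i-n<j<i$, we have
$b(x_{i+1},x_j)=a_ib(x_i,x_j)(1+\eta_{i,j})\neq0$, where $\eta_{i,j}\in K$
and $|\eta_{i,j}|_v\le1/(2n)$.
\item[(ii)] There is a number $\tau_v=\tau_{\bar v}>0$, which tends to
infinity with $A$, such that, for $1\le l\le n$,
\[
 \log\|x_i\|_v\sim\tau_v\rho^i
 \et
 \log|b(x_i,x_{i-l})|_v\sim\tau_v(\rho^i-\rho^{i-l}).
\]
\item[(iii)] There is a non-zero $\xi_v\in K_v^{n+1}$ with
$\log\dist_v(x_i,\xi_v)\le-(2\tau_v+o(1))\rho^i$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A_{i,v}=A_v$ for $0\le i<n$ and $A_{i,v}=|a_i|_v$ for $i\ge n$. Put
also
\[
 X_{i,v}=A_{0,v}\cdots A_{i-1,v}
 \et
 c_{i,j,v}=|b(x_i,x_j)|_vX_{j,v}/X_{i,v}\quad(0<i-j\le n).
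\]
Choose $C\ge1$ such that $[1/C,C]$ contains the ratios implicit in
\eqref{eq:start} and the numbers $|1+u|_v$ and $|u/(1+u)|_v$ for $u\in U$
and $v\in T$. Assume that $A\ge4nC^2$.

We show by induction that $A_{i,v}\ge A$ and that
$1/(2C)\le c_{i,j,v}\le2C$. Let $i\ge n$, and suppose the first property
known for the indices less than $i$, and the second for the indices up to
$i$. Since $|\beta_i|_v=|b(x_i,x_{i-n})|_{\bar v}$, we have
\begin{equation}\label{eq:A}
 \frac1{2C^2}\le\frac{A_{i,v}}{A_{i-1,\bar v}\cdots A_{i-n,\bar v}}\le2C^2,
\end{equation}
and so $A_{i,v}\ge A$. By \eqref{eq:rec}, the equality in (i) holds with
\[
 |\eta_{i,j}|_v
 =\frac{|b(x_j,x_{i-n})|_{\bar v}}
  {|1+u_i|_v\,|b(x_i,x_{i-n})|_{\bar v}\,|b(x_i,x_j)|_v}
 \le\frac{8C^4}{A^2}\le\frac1{2n}.
\]
Thus $c_{i+1,j,v}=c_{i,j,v}|1+\eta_{i,j}|_v$ for $i-n<j<i$, while
$c_{i+1,i,v}=|u_i/(1+u_i)|_v$ by \eqref{eq:next}. Each $c_{i+1,j,v}$ is
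therefore the product of a number of $[1/C,C]$ by fewer than $n$ factors
lying within $1/(2n)$ of $1$. This completes the induction and proves (i).

By \eqref{eq:A}, the numbers $s_i=\log(A_{i,v}A_{i,\bar v})$ satisfy
$|s_i-s_{i-1}-\dots-s_{i-n}|\le\kappa$, where $\kappa=2\log(2C^2)$. The roots
of \eqref{eq:rho} other than $\rho$ lie in the open unit disk \cite{Br}, so
$s_i=\theta\rho^i+O(1)$ for some $\theta$. Induction also gives
$s_i-\kappa\ge(2\log A-\kappa)\rho^{i-n}$, so that $\theta$ is positive and
tends to infinity with $A$. On the other hand, \eqref{eq:A} shows that any
$n+1$ consecutive terms of the sequence $\log(A_{i,v}/A_{i,\bar v})$ have a
bounded sum. Hence
\begin{equation}\label{eq:X}
 \log X_{i,v}=\tau_v\rho^i+O(i)
 \quad\text{with}\quad\tau_v=\theta/(2\rho-2).
\end{equation}
This yields the second estimate of (ii).

We now drop the index $v$. By \eqref{eq:A}, the least of the $A_{i,v}$ at
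least doubles at each step, so $\sum_{i\ge n}1/A_i\le1/A$. The ratios
$\|x_{i+1}\|/X_{i+1}$ and $\|x_i\|/X_i$ differ by at most
$\|x_{i-n}\|/X_{i+1}$. By induction, this is at most $2C/A_i$, and all these
ratios lie between $1/(2C)$ and $2C$. This proves (ii).

Finally, put $P_i=a_n\cdots a_{i-1}$ for $i\ge n$, so that $|P_i|=X_i/X_n$.
By the above, $x_i/P_i$ converges to a non-zero vector $\xi$, and
\[
 x_i/P_i=\xi+\sum_{m\ge i}x_{m-n}/P_{m+1}.
\]
Put $\delta_i=\sup_{m\ge i}\|x_m\wedge\xi\|/X_m$. Taking the exterior product
with $\xi$ and using \eqref{eq:X} together with $\rho+\rho^{-n}=2$, we find
\[
 \delta_i\le\delta_{i-n}\sum_{m\ge i}\frac{X_{m-n}}{X_{m+1}}
 \le\delta_{i-n}\exp\big(-2\tau(\rho^i-\rho^{i-n})+o(\rho^i)\big).
\]
Assertion (iii) follows by iteration.
\end{proof}

From now on, $\xi$ denotes the point $\xi_w$. Since $h(x_i)=1$ and
$\|x_i\|_w\to\infty$, it is a zero of $h$. Moreover,
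\begin{equation}\label{eq:indep}
 \xi\in Z\quad\text{whenever}\quad\lim_{i\to\infty}D(x_i)=0 .
\end{equation}
Indeed, a non-zero linear form $\varphi$ with coefficients in $K$ satisfies
$\varphi(x_i)\neq0$ for infinitely many $i$. If $\varphi(\xi)=0$, the product
formula applied to $\varphi(x_i)$ gives $D(x_i)\gg1$ for these $i$.

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Take $T=\{w\}$ and $U=\{1\}$. We need to bound the $x_i$ at the archimedean
places $v\neq w$. By Lemma \ref{lem:start}, there is a number $B\ge1$,
independent of $A$, which bounds $\|x_i\|_v$ and $|b(x_i,x_j)|_v$ for all
these places and all $i,j\le n$. Put $B_i=B$ for $0\le i<n$ and
$B_i=3B_{i-1}\cdots B_{i-n}$ for $i\ge n$. Then, at all these places,
\[
 |b(x_i,x_j)|_v\le B_j\cdots B_{i-1}\quad(0\le i-j\le n)
 \et
 \|x_i\|_v\le BB_0\cdots B_{i-1}.
\]
Indeed, if this holds up to the index $i$, then $|a_i|_v\le2B_i/3$, and
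\eqref{eq:rec} gives it for $i+1$. Since $x_i\in\Lambda$, we deduce that
\[
 \sum_{v\neq w}d_v\log\|x_i\|_v\le c\rho^i
\]
for a constant $c>0$ independent of $A$. With $\tau=d_w\tau_w$, Lemma
\ref{lem:growth} then gives
\[
 \log H(x_i)\le(\tau+c+o(1))\rho^i
 \et
 \log D(x_i)\le(c-\tau+o(1))\rho^i .
\]
For large $A$ we have $\tau>c$. So $\xi\in Z$ by \eqref{eq:indep}, and
$\lh(\xi)\ge(\tau-c)/(\rho(\tau+c))$. This lower bound tends to $1/\rho$ as
$A\to\infty$. In view of Proposition \ref{prop:upper}, the proof is
complete.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

We keep the notation of \S\ref{sec:B} and assume that $h$ is definite at
each archimedean place other than $w$. The growth of the $x_i$ at $\gp$ and
$\bar\gp$ lowers the exponent, much as the growth of the determinants does
in \cite{Rb}. We measure it by the ratio
\[
 r=\frac{2d_\gp\tau_\gp}{d_w\tau_w},
\]
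with $r=0$ if $T=\{w\}$. We first compute $\lh(\xi)$ in terms of $r$, and
then use the multipliers $u_i$ to give $r$ a prescribed value.

\begin{proposition}\label{prop:exact}
Put $\lambda_0=(1-r)/(1+r)$ and suppose that $\lambda_0\ge\rho-1$. Then
$\xi\in Z$ and $\lh(\xi)=\lambda_0/(\rho-1+\lambda_0)$.
\end{proposition}

\begin{proof}
Put $z_i=x_i\wedge x_{i+1}$. As $x_i\in\Lambda$ and $h(x_i)=1$, the places
outside $T$ contribute a bounded factor to $H(x_i)$ and to $H(z_i)$. These
factors are also bounded away from $0$, because the determinant of
$x_i,\dots,x_{i+n}$ is constant up to sign.

For $v\in T$, Lemma \ref{lem:growth} gives
$\log\|z_i\|_v\le(\tau_v+o(1))(\rho-1)\rho^i$. The Gram determinant of $x_i$
and $x_{i+1}$ is the value at $z_i$ of a fixed sesquilinear form, so
\[
 \|z_i\|_v\|z_i\|_{\bar v}\gg
 \big|1-b(x_{i+1},x_i)\overline{b(x_{i+1},x_i)}\big|_v .
\]
By Lemma \ref{lem:growth} (ii), the upper bound for $\log\|z_i\|_v$ is
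therefore an asymptotic equality. By \eqref{eq:hw}, the same is true of
Lemma \ref{lem:growth} (iii) for $v=w$. Writing $Q=H(x_i)$, we obtain
\begin{equation}\label{eq:sizes}
\begin{aligned}
 H(x_{i+1})&=Q^{\rho+o(1)}, &\qquad H(z_i)&=Q^{\rho-1+o(1)},\\
 D(x_i)&=Q^{-\lambda_0+o(1)}, & D(x_{i+1})&=Q^{-\rho\lambda_0+o(1)}.
\end{aligned}
\end{equation}
In particular, $\xi\in Z$ by \eqref{eq:indep}. Put
$\sigma=\rho-1+\lambda_0$ and $\mu=\lambda_0/\sigma$. We have
$1<\sigma\le\rho$.

Let $X=Q^t$ with $H(x_i)\le X\le H(x_{i+1})$. If $t\le\sigma$, then
$D(x_i)\le X^{-\mu+o(1)}$. If $t>\sigma$, consider the plane
$V=Kx_i+Kx_{i+1}$. The product of the unit balls of its completions has
volume $\asymp H(z_i)^{-[K:\bQ]}$ for the adelic measure which gives
covolume $1$ to $V$. At $w$, take an orthonormal basis whose first vector is
proportional to $x_{i+1}$, and dilate the two coordinates by factors of
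absolute values $\asymp X^{1/d_w}$ and $\asymp(H(z_i)/X)^{1/d_w}$. The adelic
form of Minkowski's theorem \cite{BV} then provides a non-zero $y\in V$ with
\[
 H(y)\ll X \et H(y)\dist_w(y,x_{i+1})^{d_w}\ll H(z_i)/X .
\]
Thus $D(y)\ll H(z_i)/X+D(x_{i+1})\le X^{-\mu+o(1)}$, because
$1-(\rho-1)/t\ge\mu$ and $\lambda_0\ge\mu$. This shows that $\lh(\xi)\ge\mu$.

Suppose that $\mu<\lambda<\lh(\xi)$. Choose $t$ with $1<t<\sigma$ and
$\lambda t>\lambda_0$. For each large $i$, there is a non-zero $y$ with
$H(y)\le Q^t$ and $D(y)\le Q^{-\lambda t}$. By \eqref{eq:sizes}, it is not
proportional to $x_i$. If $y\wedge z_i\neq0$, then
\[
 1\le H(y\wedge z_i)\ll H(z_i)H(y)\dist_w(y,x_{i+1})^{d_w}
 \ll H(z_i)\big(D(y)+D(x_{i+1})\big).
\]
The right side tends to $0$, since $\lambda t$ and $\rho\lambda_0$ both exceed
$\rho-1$. So $y\in V$ for large $i$, and \eqref{eq:wedge} gives
\[
 H(z_i)=H(x_i\wedge y)\le Q^{t-\lambda_0+o(1)} .
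\]
As $t-\lambda_0<\rho-1$, this contradicts \eqref{eq:sizes}.
\end{proof}

\begin{proposition}\label{prop:steer}
Suppose that $h$ is hermitian, and let $0<r_0<1$. Then the construction of
\S\ref{sec:B} can be carried out so that $r=r_0$.
\end{proposition}

\begin{proof}
Take $T=\{w,\gp,\bar\gp\}$. Let $\pi$ generate a positive power of the prime
ideal $\gp$, and put $u=\bar\pi/\pi\in R$. Then $u\bar u=1$, $|u|_w=1$ and
$|\bar u|_\gp<1<|u|_\gp$. For each $m\ge1$, choose the sign in
$u(m)=\pm u^m$ so that $|1+u(m)|_w\ge|2|_w/2$. The homomorphism
$\psi\colon K^\times\to\bR$ given by
\[
 \psi(a)=d_\gp\log|a\bar a|_\gp-r_0d_w\log|a|_w
\]
satisfies $\psi(\bar a)=\psi(a)$, $\psi(u(m))=0$ and
$\psi(1+u(m))=md_\gp\log|u|_\gp+O(1)$. We use multipliers $u_i=u(m_i)$ and
follow the quantity
\[
 \Phi_i=\sum_{l=1}^n\rho^{l-1}\psi\big(b(x_i,x_{i-l})\big)\quad(i\ge n).
\]
When Lemma \ref{lem:growth} applies, its part (i) and \eqref{eq:next} give
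\begin{align*}
 \psi\big(b(x_{i+1},x_i)\big)&=\psi(\beta_i),\\
 \psi\big(b(x_{i+1},x_{i-l})\big)&=\psi\big(b(x_i,x_{i-l})\big)+\psi(\beta_i)
   +\psi(1+u_i)+O(1)
\end{align*}
for $1\le l<n$, where the error is at most $\log2$ in absolute value. Since
$\psi(\beta_i)=\psi(b(x_i,x_{i-n}))$, equation \eqref{eq:rho} yields
\begin{equation}\label{eq:Phi}
 |\Phi_{i+1}-\rho\Phi_i-\kappa m_i|\le E,
\end{equation}
where $\kappa=(\rho+\dots+\rho^{n-1})d_\gp\log|u|_\gp>0$. The constant $E$
depends neither on $U$ nor on the numbers $A_v$.

Put $M=\rho(\kappa+E)/(\rho-1)$. By \eqref{eq:start}, $\Phi_n$ differs by a
bounded amount from a fixed positive multiple of
$2d_\gp\log A_\gp-r_0d_w\log A_w$. So there is a constant $M'\ge M+E$ such
that $\Phi_n$ can be placed in the interval
\[
 I=[-M',\,\kappa+E-M]
\]
with $A_\gp$ and $A_w$ as large as we wish. Let $U$ be the set of all $u(m)$
with $1\le m\le1+\rho M'/\kappa$. Then choose $A_\gp$ and $A_w$ so that
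$\Phi_n\in I$ and so that Lemma \ref{lem:growth} applies to this set $U$.

Suppose that $\Phi_i\in I$, so that $-\rho M'\le\rho\Phi_i\le-M$. Let $m_i$ be
the least positive integer with $\rho\Phi_i+\kappa m_i\ge-M$. Then
$u(m_i)\in U$ and $\rho\Phi_i+\kappa m_i\le\kappa-M$, so that
$\Phi_{i+1}\in I$ by \eqref{eq:Phi}. With these choices, the sequence
$(\Phi_i)_{i\ge n}$ is bounded. On the other hand, Lemma \ref{lem:growth} (ii)
gives
\[
 \lim_{i\to\infty}\rho^{-i}\Phi_i
 =(r-r_0)\,d_w\tau_w\sum_{l=1}^n\rho^{l-1}(1-\rho^{-l}).
\]
Hence $r=r_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
With $T=\{w\}$ and $U=\{1\}$, we have $\lambda_0=1$, and Proposition
\ref{prop:exact} gives a point of $Z$ with exponent $1/\rho$. If $h$ is
hermitian, Proposition \ref{prop:steer} allows $\lambda_0$ to be any number of
$[\rho-1,1)$. The corresponding exponents $\lambda_0/(\rho-1+\lambda_0)$ fill
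the interval $[1/2,1/\rho)$.
\end{proof}

\begin{remark}
Two questions are left open. Without the hypothesis of definiteness, we do
not know whether the supremum in Theorem \ref{thmB} is always attained. For
$n\ge3$, Theorem \ref{thmC} says nothing about the values between $1/n$ and
$1/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be}
P.~Bel, Approximation simultan\'ee d'un nombre $v$-adique et de son carr\'e
par des nombres alg\'ebriques, {\it J.\ Number Theory} {\bf 133} (2013),
3362--3380.

\bibitem{BV}
E.~Bombieri, J.~Vaaler, On Siegel's lemma, {\it Invent.\ Math.\ }{\bf 73}
(1983), 11--32.

\bibitem{Br}
A.~Brauer, On algebraic equations with all but one root in the interior of
the unit circle, {\it Math.\ Nachr.\ }{\bf 4} (1951), 250--257.

\bibitem{BL}
Y.~Bugeaud, M.~Laurent, Exponents of Diophantine approximation and Sturmian
continued fractions, {\it Ann.\ Inst.\ Fourier} {\bf 55} (2005), 773--804.

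\bibitem{DS}
H.~Davenport, W.~M.~Schmidt, Approximation to real numbers by algebraic
integers, {\it Acta Arith.\ }{\bf 15} (1969), 393--416.

\bibitem{Kh}
A.~Khintchine, \"Uber eine Klasse linearer diophantischer Approximationen,
{\it Rend.\ Circ.\ Mat.\ Palermo} {\bf 50} (1926), 170--195.

\bibitem{KM}
D.~Kleinbock, N.~Moshchevitin, Simultaneous Diophantine approximation: sums
of squares and homogeneous polynomials, {\it Acta Arith.\ }{\bf 190} (2019),
87--100.

\bibitem{MM}
A.~Marnat, N.~Moshchevitin, An optimal bound for the ratio between ordinary
and uniform exponents of Diophantine approximation, {\it Mathematika}
{\bf 66} (2020), 818--854.

\bibitem{PRa}
A.~Po\"els, D.~Roy, Rational approximation to real points on quadratic
hypersurfaces, {\it J.\ London Math.\ Soc.\ }{\bf 103} (2021), 672--696.

\bibitem{PRb}
A.~Po\"els, D.~Roy, Parametric geometry of numbers over a number field and
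extension of scalars, {\it Bull.\ Soc.\ Math.\ France} {\bf 151} (2023),
257--303.

\bibitem{Ra}
D.~Roy, Approximation to real numbers by cubic algebraic integers I,
{\it Proc.\ London Math.\ Soc.\ }{\bf 88} (2004), 42--62.

\bibitem{Rb}
D.~Roy, On two exponents of approximation related to a real number and its
square, {\it Canad.\ J.\ Math.\ }{\bf 59} (2007), 211--224.

\bibitem{Rc}
D.~Roy, Rational approximation to real points on conics,
{\it Ann.\ Inst.\ Fourier} {\bf 63} (2013), 2331--2348.

\bibitem{Ze}
D.~Zelo, {\it Simultaneous approximation to real and $p$-adic numbers},
Ph.D.\ thesis, University of Ottawa, 2009.

\end{thebibliography}
\end{document}
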